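\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}
\newcommand{\mh}{\mathbb}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gld}{gl.dim}
\DeclareMathOperator{\pd}{pd}

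\begin{document}

\begin{center}
\textbf{\Large A short computation of the Hochschild homology\\[1mm] of affine Hecke algebras}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textbf{Abstract.}
Solleveld identified the Hochschild homology of an affine Hecke algebra, and of its Schwartz
completion, with the differential forms on an extended quotient. We give a simpler proof.
Mackey's formula shows that the trace map to differential forms is surjective. A general
criterion, in terms of depth and global dimension, then shows that it is injective. The same
criterion handles the Schwartz algebra. We also construct, for all the parameters in question,
families of representations to which the theorem applies.
\end{quote}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An affine Hecke algebra is a deformation of the group algebra of an extended affine Weyl group.
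The main theorem of \cite{SolHH} says that its Hochschild homology stays the same under this
deformation, except that the action of the centre is translated. In this paper we reprove that
theorem.

Let $\mc R = (X,R,Y,R^\vee,\Delta)$ be a based root datum with Weyl group $W$ and a positive
parameter function $q$. Let $\Gamma$ be a finite group of automorphisms of $(\mc R,q)$,
possibly trivial, and let $\ep \in \C \setminus \sqrt{-1}\,\R^\times$. We put
\[
\mc H = \mc H(\mc R,q^\ep) \rtimes \Gamma, \quad W' = W \rtimes \Gamma, \quad
T = \Hom(X,\C^\times), \quad T_{un} = \Hom(X,S^1).
\]
For real $\ep$, the Schwartz completion of $\mc H$ is denoted $\mc S$. The extended quotient is
\[
\tilde T / W' = \{ (w,t) \in W' \times T \mid w(t) = t \} / W' =
\bigsqcup\nolimits_{w,i} T^w_i / G_{w,i} .
\]
Here $w$ represents the conjugacy classes of $W'$, $T^w_i$ represents the $Z_{W'}(w)$-orbits of
connected components of $T^w$, and $G_{w,i} \subset Z_{W'}(w)$ is the stabilizer of $T^w_i$.

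\begin{thmintro}\label{thmi:1}
(See Section \ref{sec:famH}.)\\
There are algebraic families $\{ \pi_{w,i,\ep}(t) \mid t \in T^w_i \}$ of parabolically
induced $\mc H$-representations with the following properties.
\enuma{
\item $\pi_{w,i,\ep}(t)$ has central character $W' c_{w,i}^\ep t$. The element
$c_{w,i} \in \Hom(X,\R_{>0})$ is independent of $\ep$, and its values are monomials in the
$q_{\alpha^\vee}^{\pm 1/2}$.
\item The character of $\pi_{w,i,\ep}(t)$ depends only on $G_{w,i} t$. These characters,
indexed by $\tilde T / W'$, are a $\Q$-basis of the Grothendieck group of finite dimensional
$\mc H$-representations.
\item For real $\ep$, those with $t \in T_{un}$ are a $\Q$-basis of the Grothendieck group of
finite dimensional $\mc S$-representations.
}
\end{thmintro}

\begin{thmintro}\label{thmi:2}
(See Theorems \ref{thm:H} and \ref{thm:S}.)
\enuma{
\item The families $\pi_{w,i,\ep}$ induce an isomorphism
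\[
HH_*(\mc H) \to \bigoplus\nolimits_{w,i} \Omega^*(T^w_i)^{G_{w,i}} = \Omega^*(\tilde T)^{W'} ,
\]
under which $Z(\mc H) = \mc O(T)^{W'}$ acts on the summand $(w,i)$ through
$t \mapsto c_{w,i}^\ep t$.
\item For real $\ep$, it extends to an isomorphism of Fr\'echet spaces from $HH_*(\mc S)$ onto
the space of smooth forms $\Omega^*_{sm}(\tilde T_{un})^{W'}$.
}
\end{thmintro}

Theorem \ref{thmi:2} is \cite[Theorem 2]{SolHH}. We prove it for every system of parabolically
induced families that gives a basis of the Grothendieck group, so in particular for the
families used there. According to the corrections added to \cite{SolHH}, the construction of
those families does not work in general, although they can be found in most cases.
Theorem \ref{thmi:1} makes the result unconditional. We do not claim that our families are
generically irreducible or analytic in $\ep$, and neither property is needed.

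The proof in \cite{SolHH} starts from the Hochschild homology of graded Hecke algebras,
obtained with a spectral sequence in \cite{SolGHA}. It matches explicit cycles with families of
representations, by means of the classification in \cite{SolIrr}, which in turn depends on
periodic cyclic homology. The result is then carried to $\mc H$ and $\mc S$ through formal
completions. The later treatment \cite{SolTw,KaSo,SolP} follows this route with virtual
representations, and covers twisted algebras and $p$-adic groups as well. For $GL_n$ there is
an approach via the asymptotic Hecke algebra \cite{Daw}, and for degree zero see \cite{CH1,CH2}.

Our proof needs neither the Hochschild homology of graded Hecke algebras nor that
classification. Its new ingredient is Theorem \ref{thm:crit}: for a Cohen--Macaulay algebra
whose global dimension equals its Krull dimension, and for families that span the Grothendieck
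group, \emph{a surjective trace map is injective}. So it suffices to produce enough cycles,
which we do by the method of Bernstein, Deligne and Kazhdan \cite{BDK}.

For the isomorphism in part (a), all we quote about Hecke algebras is their presentation. The
statements on $\mc S$ use the Langlands classification and the Plancherel isomorphism. The
monomial shape of $c_{w,i}$ is taken from \cite{OpSo}, as in \cite{SolHH}, and plays no role in
the proofs.

Section 1 collects standard material. Section 2 proves Theorem \ref{thmi:1}. Section 3 contains
the criterion and its two applications.

\section{Preliminaries}

For a $\C$-algebra $A$, let $\Ch(A)$ be the complex span of the characters of its finite
dimensional modules, that is, the complexified Grothendieck group.

\subsection{Affine Hecke algebras}

Since $q^0 = 1^1$, we may assume that $\Re(\ep) \neq 0$. We give $\mf a = Y \otimes \R$ a
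$W'$-invariant inner product and put $\mf t = Y \otimes \C$. Let $\mc A = \mc O(T)$, with basis
$\{\theta_x \mid x \in X\}$. With the convention $q_{\alpha^\vee/2} = 1$ for
$\alpha^\vee \notin 2Y$, put
\[
b_\alpha = q_{\alpha^\vee/2}^{1/2}, \qquad a_\alpha = q_{\alpha^\vee} b_\alpha, \qquad
c_\alpha = \frac{\theta_\alpha - a_\alpha^{-\ep}}{\theta_\alpha - 1} \cdot
\frac{\theta_\alpha + b_\alpha^{-\ep}}{\theta_\alpha + 1} .
\]
By \cite[\S\S 3, 5]{Lus}, $\mc H$ is the subalgebra of
$\C(T) \rtimes W' = \bigoplus_w \C(T) \iota_w$ generated by $\mc A$, the
$\iota_\gamma \; (\gamma \in \Gamma)$ and the
$c_\alpha (1 + \iota_{s_\alpha}) \; (\alpha \in \Delta)$. The last element is a scalar multiple
of $1 + q(s_\alpha)^{\ep/2} N_{s_\alpha}$. The standard elements $N_w \; (w \in W')$ are a basis
of $\mc H$ over $\mc A$, on either side, and the centre of $\mc H$ is $\mc Z = \mc A^{W'}$.

Let $\mc B$ be a localization or completion of $\mc A$ in which $c_\alpha$ is a unit for every
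root $\alpha$ whose sign is changed by $w$. Then
\begin{equation}\label{eq:int}
\mc H \iota_w \mc B = \mc H \mc B .
\end{equation}
For a simple reflection $s$ this follows by solving for $\iota_s$ in terms of $N_s$ and using
$\iota_s^2 = 1$. The general case follows by induction on the length.

\subsection{Parabolic subalgebras}

By a parabolic subgroup we mean the stabilizer $L = W'_v$ of a dominant $v \in \mf a$. It equals
$W(R_L) \rtimes (\Gamma \cap L)$, where $R_L$ consists of the roots that vanish on $v$, and it
is the pointwise stabilizer of its fixed space $\mf a^L$. The subalgebra
$\mc H^L = \bigoplus_{w \in L} \mc A N_w$ is of the same kind as $\mc H$. We write $\Ind_L$ for
induction from it. Let $\mc L$ represent the conjugacy classes of parabolic subgroups.

The $\theta_x$ with $x$ fixed by $L$ span a central subalgebra $Z_L \subset \mc H^L$. The torus
$T^L = \exp(\mf t^L)$ maps to $\mr{Spec}\, Z_L$ by an isogeny. Each $t \in T^L$ defines an
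automorphism $\theta_x N_w \mapsto t(x) \theta_x N_w$ of $\mc H^L$, and we denote the twist of
a module $\sigma$ by $t \sigma$. If $L' = w L w^{-1}$ is parabolic and $w R_L^+ = R_{L'}^+$,
conjugation by $\iota_w$ carries $\mc H^L$ to $\mc H^{L'}$, and $\sigma$ to a module $w \sigma$.
Thus the group
\[
\mathbf G_L = T^L \rtimes W_L , \qquad W_L = N_{W'}(L) / L ,
\]
acts on $\Ch(\mc H^L)$. Note that $W_L$ acts faithfully on $Z_L$. The next lemma is standard,
compare \cite[\S 5]{BDK}.

\begin{lem}\label{lem:mackey}
The following identities of characters hold.
\enuma{
\item $\Ind_{L'} w \sigma = \Ind_L \sigma$, for $w$ as above.
\item $\Res_L \Ind_M \sigma = \sum_w \Ind_{L \cap w M w^{-1}}^L
w (\Res_{M \cap w^{-1} L w} \sigma)$, where $w$ runs through representatives of minimal length
for $L \backslash W' / M$.
}
\end{lem}
\emph{Proof.}
(a) Let $z$ be the product of the numerators and denominators of the $c_\alpha$ with
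$\alpha \notin R_L$. By \eqref{eq:int} for $\mc B = \mc A[z^{-1}]$, right multiplication by
$\iota_w$ identifies the two modules whenever $\sigma(z)$ is invertible. That holds for generic
twists $t \sigma$, and both characters are regular in $t$.

(b) Filter the $(\mc H^L,\mc H^M)$-bimodule $\mc H$ by double cosets, in order of their minimal
length. Modulo earlier terms, $h N_w = N_w (\iota_w^{-1} h \iota_w)$ for
$h \in \mc H^{L \cap w M w^{-1}}$. Comparing $\mc A$-bases shows that the subquotient for $w$ is
the tensor product of $\mc H^L$ and $\mc H^M$ over this algebra. $\qquad \Box$
\\[2mm]
Let $\Ell(\mc H^L)$ be the quotient of $\Ch(\mc H^L)$ by the span of the characters induced
from parabolic subgroups $M \subsetneq L$. It is graded by central characters. We write
$\bar \sigma$ for the image of $\sigma$, and we call $h \in \mc H^L$ \emph{cuspidal} if all
these induced characters vanish on $h$.

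Let $\Ch^d$ be the sum of the $\Ind_L \Ch(\mc H^L)$ with $\dim T^L \geq d$. Induction gives an
isomorphism from the coinvariants
\begin{equation}\label{eq:gr}
\bigoplus\nolimits_{L \in \mc L,\ \dim T^L = d} \Ell(\mc H^L)_{W_L} \longrightarrow
\Ch^d / \Ch^{d+1} .
\end{equation}
Indeed, the map is defined and surjective by (a). It is injective because, by (b), for
$L,M \in \mc L$ with $\dim T^M \geq \dim T^L$,
\begin{equation}\label{eq:res}
\Res_L \Ind_M \sigma = (\text{properly induced terms}) +
\begin{cases} \sum_{w \in W_L} w \sigma & M = L, \\ 0 & M \neq L. \end{cases}
\end{equation}

\subsection{Lusztig's reduction theorems}

For real $W'$-invariant parameters $k_\alpha$, the graded Hecke algebra
$\mh H \subset \C(\mf t) \rtimes W'$ of the data $(\mf a,R,\Delta,k,\Gamma)$ is defined like
$\mc H$, with $\mc O(\mf t)$ and $\tilde c_\alpha = 1 + k_\alpha / \alpha$ in place of $\mc A$
and $c_\alpha$ \cite[\S\S 4, 5]{Lus}. The elements $\iota_\gamma$ and
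$\tilde c_\alpha(1 + \iota_{s_\alpha}) - 1$ generate a copy of $W'$, and
$\mh H = \mc O(\mf t) \otimes \C[W']$ as vector spaces. For the filtration by polynomial degree,
$\mr{gr}\, \mh H = \mc O(\mf t) \rtimes W'$. Hence $\gld \mh H \leq \dim \mf t$. We use the
terminology of the previous subsection also for $\mh H$.

As $\Re(\ep) \neq 0$, we have $T = T_{un} \times \exp(\ep \mf a)$. For $u \in T_{un}$ let
$R_u = \{ \alpha \in R \mid s_\alpha (u) = u \}$, and write $W'_u = W(R_u) \rtimes \Gamma_u$
with $\Gamma_u$ the stabilizer of $R_u^+$. For $\alpha \in R_u$ put $k_\alpha = \log a_\alpha$
if $\theta_\alpha(u) = 1$, and $k_\alpha = \log b_\alpha$ if $\theta_\alpha(u) = -1$. These data
define a graded Hecke algebra $\mh H_u$, independent of $\ep$. In the coordinate
$\exp_u(\lambda) = u \exp(\ep \lambda)$, the functions
$c_\alpha / \tilde c_\alpha \; (\alpha \in R_u)$ and $c_\alpha \; (\alpha \notin R_u)$ have no
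zeros or poles on $\mf a$.

\begin{thm}\label{thm:red}
\textup{\cite[Theorems 8.6 and 9.3]{Lus}}\\
For $\lambda \in \mf a$, complete $\mc H$ at $W' \exp_u(\lambda)$ and $\mh H_u$ at
$W'_u \lambda$. Let $e_u \in \widehat{\mc A}$ be the idempotent of the points in
$\exp_u(\mf a)$. Then $\widehat{\mc H}$ is a matrix algebra over $e_u \widehat{\mc H} e_u$, and
$f \iota_w \mapsto (f \circ \exp_u) \iota_w$ identifies the latter with $\widehat{\mh H}_u$.
\end{thm}
\emph{Proof.}
We recall the argument, since we need it for complex $\ep$. For $u' \in W' u$, call
$\iota_x e_{u'}$ positive if $x R_{u'}^+ \subset R^+$. The positive elements form a groupoid,
and they lie in $\widehat{\mc H}$ by \eqref{eq:int}. They conjugate $\widehat{\mh H}_{u'}$ to
$\widehat{\mh H}_{x u'}$, and those with $x u' = u'$ make up $\Gamma_{u'}$. So together with
the $\widehat{\mh H}_{u'}$ they generate a matrix algebra $H'$ over $\widehat{\mh H}_u$.

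For $\alpha \in \Delta$, either $\alpha$ is simple in $R_{u'}$ or $\iota_{s_\alpha} e_{u'}$ is
positive. In both cases $c_\alpha (1 + \iota_{s_\alpha}) e_{u'} \in H'$, so
$\widehat{\mc H} \subset H'$. Conversely, every simple root of $R_{u'}$ is moved into $\Delta$
by some positive element. Hence the generators of $\widehat{\mh H}_{u'}$ lie in
$\widehat{\mc H}$. $\qquad \Box$
\\[2mm]
We note three consequences.
\begin{enumerate}[(R1)]
\item $\gld \mc H \leq \dim T$, because global dimension can be computed on the completions.
\item $\Ch(\mc H) = \bigoplus_{u \in T_{un}/W'} \Ch_\R(\mh H_u)$, where the subscript refers to
modules with weights in $\mf a$. By its explicit form, this identification is compatible with
twists, with conjugation and with parabolic restriction. By adjunction it is compatible with
parabolic induction.
\item An $\mh H$-module whose weights have imaginary part in $W' v$, with $v$ dominant, is
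induced from $W'_v$. This follows from the same proof, applied to $\mh H$ and
$\mf t = \sqrt{-1}\,\mf a \times \mf a$.
\end{enumerate}

\subsection{Schwartz algebras}

Let $\ep$ be real. A finite dimensional module is tempered if
$\log|t| \in \sum_{\alpha \in \Delta} \R_{\leq 0} \alpha^\vee$ for all its $\mc A$-weights $t$.
Equivalently, it extends continuously to $\mc S$ \cite[Lemma 2.20]{Opd}.

\begin{thm}\label{thm:lang}
\textup{(Langlands classification, \cite{Eve}, \cite[\S 2.2 and Lemma 3.1.1]{SolIrr})}\\
Parabolic induction preserves temperedness. With $v$ running through the dominant vectors
modulo $\Gamma$,
\[
\Ch(\mc H) = \bigoplus\nolimits_v \Ind_{W'_v} \big( \exp(v) \Ch_{temp}(\mc H^{W'_v}) \big) .
\]
\end{thm}

For $P \subset \Delta$, let $\mc H^P$ be generated by $\mc A$ and the
$N_{s_\alpha} \; (\alpha \in P)$. Let $\mc H_P$ be its quotient with lattice $X / X^{W(R_P)}$,
and put $T^P = \exp(\mf t^{W(R_P)})$. Let $\Xi$ be the variety of triples $\xi = (P,\delta,t)$,
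with $t \in T^P$ and $\delta$ in the finite set of discrete series of $\mc H_P$. The condition
$t \in T_{un}$ defines $\Xi_{un}$. The representations
$\pi(\xi) = \Ind_{\mc H^P}^{\mc H}(t \delta)$ live on a bundle $\mc V$ that is trivial on each
component of $\Xi$. They are unitary for $\xi \in \Xi_{un}$.

\begin{thm}\label{thm:pl}
\textup{(Plancherel isomorphism, \cite[Theorem 5.3]{DeOp}, \cite[\S\S 3.1, 3.2]{SolIrr})}\\
A finite groupoid $\mc G$ acts on $\Xi$, by maps $t \mapsto w(ut)$ with $w \in W'$ and $u$
unitary. It acts projectively on $\mc V$ by intertwining operators
$I(g,\xi) : \pi(\xi) \to \pi(g\xi)$, which are rational in $\xi$, and regular and unitary on
$\Xi_{un}$. The $\pi(\xi)$ give an isomorphism of Fr\'echet algebras
$\mc S \to C^\infty(\Xi_{un}; \End \mc V)^{\mc G}$.
\end{thm}

In particular every irreducible tempered module is a summand of some $\pi(\xi)$ with
$\xi \in \Xi_{un}$, and each $\delta$ is projective among the tempered $\mc H_P$-modules.

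\section{Families of representations}

\subsection{Characters and idempotents}

Let $Z$ be a finitely generated commutative algebra, and $A$ a $Z$-algebra which is finite as a
module. Let $V$ be a smooth affine variety, possibly disconnected, with a finite morphism to
$\mr{Spec}\, Z$. A \emph{family} over $V$ is a $Z$-algebra homomorphism
$\pi : A \to M_N(\mc O(V))$, where $N$ may depend on the component. Its members are the
representations $\pi(v)$, $v \in V$.

\begin{lem}\label{lem:idem}
\enuma{
\item A linear combination of idempotents of $A$ on which $\Ch(A)$ vanishes lies in $[A,A]$.
\item If $\chi \in \Ch(A)$ vanishes on the kernel of $\tr \circ\, \pi : A \to \mc O(V)$, then
$\chi$ is a linear combination of characters of members of $\pi$.
}
\end{lem}
\emph{Proof.}
(a) In a finite dimensional algebra every idempotent is a sum of primitive ones, and the
conjugacy classes of those are dual to the irreducible characters. So the element vanishes in
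$HH_0(A/IA) = HH_0(A) / I\, HH_0(A)$ for every ideal $I \subset Z$ of finite codimension. Apply
Krull's intersection theorem.

(b) The character $\chi$ vanishes on $IA$ for some such $I$. By the Artin--Rees lemma,
$\chi = \ell \circ \tr \circ\, \pi$ for a linear form $\ell$ on some
$\mc O(V) / I^n \mc O(V)$. This ring is a product of local rings, with units $1_v$. For an
idempotent $e \in A / I^n A$ we have $\tr \pi(e) = \sum_v \tr(e,\pi(v)) 1_v$. Hence
$\chi - \sum_v \ell(1_v) \pi(v)$ vanishes on all idempotents of $A / I^n A$, so it is zero.
$\qquad \Box$

\subsection{Graded Hecke algebras}

In this subsection $\mf a^{W'} = 0$. We call $w \in W'$ elliptic if $\mf a^w = 0$. Results of
the following kind are known from \cite{SolGHA,CH1}, and the idea of lifting cycles comes from
\cite{SolGHA}. Lemma \ref{lem:idem} allows a direct proof.

\begin{prop}\label{prop:ell}
\enuma{
\item Restriction $\Ch(\mh H) \to \Ch(\C[W'])$ is surjective.
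\item It identifies $\Ell(\mh H)$ with the class functions on the elliptic elements of $W'$.
}
\end{prop}
\emph{Proof.}
We use the classical formula
$HH_n(\mc O(\mf t) \rtimes W') = \big( \bigoplus_w \Omega^n(\mf t^w) \big)_{W'}$ for $n = 0,1$,
see \cite[Theorem 2.11]{Nis}.

(a) By that formula, $HH_1(\mr{gr}\, \mh H)$ is spanned by cycles $w f \otimes x$, where $w$
lies in a parabolic subgroup $L$, $f \in \mc O(\mf t)$ is homogeneous and $x \in \mf t^*$ is
fixed by $L$. These are cycles of $\mh H$ too, since $x$ is central in $\mh H^L$.

Suppose that $a \in \C[W']$ is the boundary of $y \in \mh H \otimes \mh H$, of degree $m > 0$.
The leading term of $y$ is a cycle of $\mr{gr}\, \mh H$. So we can lower $m$ by subtracting from
$y$ a boundary and cycles as above. It follows that $HH_0(\C[W']) \to HH_0(\mh H)$ is injective.
The source is spanned by idempotents, so by Lemma \ref{lem:idem}.a no nonzero element of it is
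annihilated by $\Ch(\mh H)$.

(b) We use induction on $\dim \mf a$. For a proper parabolic subgroup $L$, the algebra $\mh H^L$
is the tensor product of $\mc O(\mf t^L)$ and a graded Hecke algebra on $(\mf a^L)^\perp$. So
(a) holds for $\mh H^L$, and the properly induced characters of $\mh H$ are spanned by the
members of finitely many families.

Let $h \in \mh H$ be cuspidal, of degree $m > 0$, with leading term $h_m$. For a proper $L$, the
part of degree $m$ of the zero polynomial $\lambda \mapsto \tr(h, \Ind_L \lambda \sigma)$ on
$\mf t^L$ is the trace of $h_m$ on the $\mr{gr}\, \mh H$-module induced from
$\C_\lambda \otimes \sigma|_L$. By (a) for $\mh H^L$, $h_m$ therefore has trace zero on every
irreducible module with nonzero central character. It acts as zero on the others. By the
formula for $HH_0$ it is a sum of commutators, so we can lower $m$. Thus every cuspidal element
lies in $\C[W'] + [\mh H,\mh H]$.

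The class functions that vanish on the elliptic elements are exactly the span of those induced
from proper parabolic subgroups. So the map in (b) is defined, and surjective by (a). If $\chi$
represents an element of its kernel, we can subtract induced characters to achieve
$\chi|_{W'} = 0$. Then $\chi$ vanishes on all cuspidal elements, and $\bar\chi = 0$ by Lemma
\ref{lem:idem}.b. $\qquad \Box$

\begin{lem}\label{lem:basis}
$\Ell(\mh H)$ has a basis $\{F_w\}$, indexed by the elliptic conjugacy classes of $W'$, such
that each $F_w$ has a single central character, which is real. These bases can be chosen
compatibly with all isomorphisms of the data $(\mf a,R,\Delta,k,\Gamma)$.
\end{lem}
\emph{Proof.}
Suppose first that $R$ spans $\mf a^*$ and that a diagram automorphism $\gamma$ permutes its
$m$ irreducible components cyclically. We claim that any diagram automorphism $g$ commuting
with $\gamma$ fixes every elliptic $W$-conjugacy class in $W \gamma$.

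This is clear for powers of $\gamma$, so we may assume that $g$ stabilizes a component. Passing
from $x \in W\gamma$ to the restriction of $x^m$ to that component reduces the claim to $m = 1$.
The automorphism group of a connected Dynkin diagram embeds in $S_3$, so
$g \in \langle \gamma \rangle$ unless $\gamma = 1$. Let $\gamma = 1$. In types $A$ and $E_6$,
$g$ is inner on $W$. In type $D$ the elliptic classes are given by negative cycle types $(n_i)$,
and their characteristic polynomials $\prod_i (x^{n_i} + 1)$ are distinct. The claim follows.

By Proposition \ref{prop:ell}.a we can attach to these classes irreducible
$\mh H(R,k) \rtimes \langle \gamma \rangle$-modules $S_w$, whose characters restrict to a basis
$\{f_w\}$ of the $W$-invariant functions on the elliptic part of $W \gamma$. The weights of
$S_w$ lie in one $W$-orbit, for otherwise its character would vanish on $W \gamma$. We make this
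choice once for each isomorphism class of $(R,\Delta,k,\gamma)$. By the claim, $w \mapsto f_w$
is then compatible with all isomorphisms.

In general, let $w \in W \gamma$ be elliptic, with $\gamma \in \Gamma$. Split $R$ into
$\gamma$-orbits of components. Let $S_w$ be the tensor product of the modules just chosen, with
$\mc O(R^\perp)$ acting by evaluation at $0$. Let $f_w$ be its character on the elliptic part
of $W\gamma$, extended by zero. The $f_w$ are a basis of the $W$-invariant functions on the
elliptic part of $W'$, compatible with isomorphisms. Hence the
$F_w = \sum_{g \in \Gamma} f_{g w g^{-1}}$ are a basis of the class functions there, that is,
of $\Ell(\mh H)$. Up to a scalar, $F_w$ is represented by
\[
\sum\nolimits_{\eta \in \Hom(\langle \gamma \rangle, \C^\times)} \eta(\gamma)^{-1}
\Ind_{\mh H(R,k) \rtimes \langle \gamma \rangle}^{\mh H} (S_w \otimes \eta) .
\]
So it has a single central character, which is real by (R3). $\qquad \Box$

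\subsection{Affine Hecke algebras}\label{sec:famH}

Consider finitely many parabolic subgroups $L_j$, and $\mc H^{L_j}$-modules $\sigma_j$ on which
the centre acts by scalars. They give families
\[
\pi_j(t) = \Ind_{L_j}(t \sigma_j), \qquad t \in T^{L_j} .
\]
We call these a \emph{basic system} if there are finite groups $G_j$ of automorphisms of the
varieties $T^{L_j}$, such that the character of $\pi_j(t)$ depends only on $G_j t$, and these
characters, indexed by $\bigsqcup_j T^{L_j} / G_j$, are a basis of $\Ch(\mc H)$. For real $\ep$
we call the system \emph{tempered} if moreover the $\sigma_j$ are semisimple and tempered, and
the members with $t \in T_{un}$ span $\Ch_{temp}(\mc H)$. By induction in stages, the families
required in \cite{SolHH} are of this kind.
\\[2mm]
\emph{Proof of Theorem \ref{thmi:1}.}
We construct a basic system, which is tempered if $\ep$ is real. For $L \in \mc L$, let
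$\mc Y_L$ be the set of $L$-orbits of pairs $(w,t) \in \tilde T$ with $\mf a^w = \mf a^L$. The
group $\mathbf G_L$ acts on it with finitely many orbits, and
$\tilde T / W' = \bigsqcup_{L} \mc Y_L / W_L$.

Let $y = (w,t) \in \mc Y_L$ and write $t = \exp_u(\lambda)$, so that $w \in L_u$ and
$\lambda \in \mf a^L$. The graded algebra attached to $(\mc H^L,u)$ is the tensor product of
$\mc O(\mf t^L)$ and an algebra on $(\mf a^L)^\perp$, for which $w$ is elliptic. Let
$\chi_y \in \Ell(\mc H^L)$ correspond to $\C_\lambda \otimes F_w$ under (R2). By Lemma
\ref{lem:basis}, $y \mapsto \chi_y$ is $\mathbf G_L$-equivariant. The central character of
$\chi_y$ is $L c^\ep t$, where $\log c$ represents that of $F_w$.

The $\chi_y$ are a basis of $\Ell(\mc H^L)$. Indeed, under (R2) the properly induced characters
in the summand for $u$ become those induced from the groups $(L_u)_v$, with
$v \in \mf a \setminus \mf a^L$ dominant for $R_L \cap R_u$. If $L_u$ fixes such a $v$, then $u$
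contributes neither to $\Ell(\mc H^L)$ nor to $\mc Y_L$. Otherwise Lemma \ref{lem:basis} applies.

Next we replace the $\chi_y$ by true modules. Let $y$ run through representatives, with $t$
unitary, of the $\mathbf G_L$-orbits, and let $G_y$ be the finite stabilizer. Let $E_y$ be the
span of the irreducible characters of $\mc H^L$ with the central character of $\chi_y$. For
real $\ep$ we take only the tempered ones. By Theorem \ref{thm:lang} (for real $\ep$) and
averaging, $E_y^{G_y}$ contains a lift of $\chi_y$.

Every $(\sigma_y) \in \prod_y E_y^{G_y}$ extends to an equivariant map
$\mc Y_L \to \Ch(\mc H^L)$. The characters of $Z_L$ split $\Ell(\mc H^L)$ into finite
dimensional pieces, which $T^L$ permutes transitively. So this map gives a basis of
$\Ell(\mc H^L)$ if and only if one determinant is nonzero. We have seen that the determinant is
not identically zero. The sums over $G_y$-orbits of irreducible characters are a basis of
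$E_y^{G_y}$, and the points with positive integer coordinates are Zariski dense. Hence we may
take all $\sigma_y$ to be semisimple modules.

For $t \in T^w_i$, with $w$ chosen such that $\mf a^w = \mf a^L$, put
$\pi_{w,i,\ep}(t) = \Ind_L \sigma_{(w,t)}$. Part (b) follows from Lemma \ref{lem:mackey}.a and
\eqref{eq:gr}. For real $\ep$, Lemma \ref{lem:mackey}.a places $\pi_{w,i,\ep}(t)$ in the
summand of Theorem \ref{thm:lang} given by the dominant conjugate of $\log|t|$. Thus (b)
implies (c).

In (a) only the shape of $c = c_{w,i}$ remains. Take $\ep = 1$. As $\sigma_y$ is tempered, $c$
is conjugate to the absolute value of a weight of a discrete series representation of some
$\mc H_P$. Such absolute values are monomial in the $q_{\alpha^\vee}^{\pm 1/2}$, by
\cite[Theorem 2.58]{OpSo}. $\qquad \Box$

\section{Hochschild homology}

\subsection{A criterion for injectivity}

In this subsection the ground field $\K$ is any field of characteristic zero. Let
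$(C_*(A),b,B)$ be the normalized Hochschild complex with Connes' operator \cite{Lod}. For an
algebra homomorphism $\pi : A \to M_N(\mc O(V))$, put
\[
\Tr_\pi (a_0 \otimes \cdots \otimes a_n) = \tfrac{1}{n!}
\tr \big( \pi(a_0)\, d\pi(a_1) \cdots d\pi(a_n) \big) \in \Omega^n(V) .
\]
This is the composite of $\pi$, the generalized trace and the Hochschild--Kostant--Rosenberg
map. It satisfies $\Tr_\pi b = 0$ and $\Tr_\pi B = d \Tr_\pi$, and it is linear over all
central elements that act by scalars.

\begin{lem}\label{lem:char}
\textup{(Compare \cite[\S 1.2]{SolTw}.)}\\
For smooth $V$, the map $\Tr_\pi : HH_*(A) \to \Omega^*(V)$ depends only on $\tr \circ\, \pi$.
\end{lem}
\emph{Proof.}
We may assume that $V$ is connected. Let $\bar \F$ be the algebraic closure of its function
field, so that $\Omega^*(V) \subset \Omega^*_{\bar \F / \K}$. Inner automorphisms act trivially
on $HH_*(M_N(\bar \F))$, and for block triangular $\pi$ the map $\Tr_\pi$ involves only the
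diagonal blocks. So it depends only on the composition factors over $\bar \F$, which the
character determines. $\qquad \Box$

\begin{thm}\label{thm:crit}
Let $A$ be a finite algebra over $Z = \K[z_1,\ldots,z_d]$, not necessarily faithful. Let $\pi$
be a family over $V$, and let a finite group $G$ act on $V$ over $\mr{Spec}\, Z$. Let
$\Phi : C_*(A) \to \Omega^*(V)^G$ be the $G$-average of $\Tr_\pi$. Suppose that:
\begin{enumerate}[\textup{(}1\textup{)}]
\item $A$ is a finite product of algebras $A_i$ with $\pd_Z A_i + \gld A_i \leq d$;
\item $\Phi : HH_*(A) \to \Omega^*(V)^G$ is surjective;
\item every $a \in A$ with $\Phi(a) = 0$ has trace zero in all finite dimensional
representations over $\bar \K$.
\end{enumerate}
Then $\Phi : HH_*(A) \to \Omega^*(V)^G$ is bijective.
\end{thm}

For $d = 0$ this amounts to the known computation of $HH_*$ for finite dimensional algebras of
finite global dimension \cite[\S 2.5]{Kel}. Goodwillie's theorem, which enters in Step 3, was
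applied to finite type algebras in \cite{KNS}. We will repeatedly use the Auslander--Buchsbaum
formula in this form: if $U$ is smooth of pure dimension $r$ and finite over $Z$, then
\begin{equation}\label{eq:AB}
\pd_Z \mc O(U) = d - r .
\end{equation}
\emph{Proof.}
Let $K_n \subset HH_n(A)$ be the kernel. It is finitely generated over $Z$, because $A$ has a
resolution by finitely generated free bimodules. We use induction on $d$, for all $\K$ at once.
\\[1mm]
\emph{Step 1: $K_n$ has finite length.}
This is clear for $d = 0$. Otherwise let $z$ be any of the $z_i$, put $\F = \K(z)$, and denote
$\otimes_{\K[z]} \F$ by a subscript $\F$. It suffices to show that $(K_n)_\F = 0$.

The hypotheses hold for $A_\F$ and $V_\F$ over the ground field $\F$, with $d-1$ variables.
For (1), let $g = \gld A_i$, and let $M,N$ be finitely generated $A_i$-modules, $M$ without
$\K[z]$-torsion. Every nonzero $f \in \K[z]$ acts surjectively on $\mr{Ext}^g(M,N)$, since
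$\mr{Ext}^{g+1}(M/fM,N) = 0$. Every maximal ideal of $Z$ contains such an $f$, so
$\mr{Ext}^g(M,N) = 0$ by Nakayama's lemma. Hence $A_{i,\F}$ is zero or has global dimension at
most $g-1$. Condition (2) holds because forms over $\K$ surject onto forms over $\F$. For (3), a
representation over $\bar \F$ sends $A$ to matrices over a finitely generated $\K$-domain, to
which we apply the Nullstellensatz.

By induction $HH_*(A_\F / \F) \cong \Omega^*(V_\F / \F)^G$. Now
$A_\F \otimes_\F A_\F^{op}$ is the quotient of $A_\F \otimes_\K A_\F^{op}$ by the central
non-zero-divisor $z \otimes 1 - 1 \otimes z$. Change of rings for Tor and the smoothness of
$V_\F$ over $\F$ give the exact rows of a commutative diagram
\[
\begin{array}{ccccccc}
 & & HH_{n-1}(A_\F/\F) & \to & HH_n(A)_\F & \to & HH_n(A_\F/\F) \\
 & & & & \downarrow & & \downarrow \\
0 & \to & \Omega^{n-1}(V_\F/\F)^G & \xrightarrow{dz} & \Omega^n(V)^G_\F & \to &
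\Omega^n(V_\F/\F)^G .
\end{array}
\]
The first vertical map is surjective and the second is bijective. So the image $Q$ of
$HH_{n-1}(A_\F/\F)$ contains $(K_n)_\F$ and maps onto $\Omega^{n-1}(V_\F/\F)^G$. The composite
\[
HH_{n-1}(A_\F/\F) \to Q \to \Omega^{n-1}(V_\F/\F)^G
\]
is a surjection between isomorphic finitely generated $Z_\F$-modules. Hence it is injective,
and $(K_n)_\F = 0$.
\\[1mm]
\emph{Step 2: $K_n = 0$ for $n > 0$.}
Let $C' = \ker \Phi \subset C_*(A)$. By (2), $C_*(A) / C' = \Omega^*(V)^G$ and $H_*(C') = K_*$.
Let $\mf m \subset Z$ be a maximal ideal, with residue field $\kappa$.

The homology of $C_*(A) \otimes^L_Z \kappa$ is the abutment of a spectral sequence with terms
$\bigoplus_i H_p(A_i, \mr{Tor}^Z_r(A_i,\kappa))$. Every finite dimensional simple bimodule is a
summand of a tensor product $S \otimes_\K S'$ of one-sided modules, and
$H_p(A_i, S \otimes_\K S') = \mr{Tor}_p^{A_i}(S',S)$. So by (1) there is no homology above
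degree $d$. The same is true for $\Omega^*(V)^G \otimes^L_Z \kappa$. Namely, $\Omega^n(V)$ is a
vector bundle on the components of dimension at least $n$, so $\pd_Z \Omega^n(V)^G \leq d-n$ by
\eqref{eq:AB}.

Thus $C' \otimes_Z^L \kappa$ has no homology above degree $d$. The minimal free resolution of
$C'_{\mf m}$ is therefore a complex of finite free $Z_{\mf m}$-modules in degrees
$0,\ldots,d$, with homology of finite length. As $Z_{\mf m}$ has depth $d$, such a complex is
exact in positive degrees, by the acyclicity lemma of Peskine and Szpiro \cite{PeSz}.
\\[1mm]
\emph{Step 3: $K_0 = 0$.}
Let $a_0 \in C'_0$. The complex $C'$ is stable under $B$ and exact in positive degrees. So we
can successively find $a_{2i} \in C'_{2i}$ with $B a_{2i} + b a_{2i+2} = 0$. This lifts $a_0$ to
a class in $HP_0(A)$.

Let $\bar A = A / \mf m^n A$. By Goodwillie's theorem \cite{Goo}, periodic cyclic homology is
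unchanged on dividing by a nilpotent ideal, so
\[
HP_0(\bar A) = HP_0(\bar A / \mr{rad}) = HH_0(\bar A / \mr{rad}) .
\]
By (3) our class vanishes in this group. Hence $a_0$ vanishes in
$HH_0(\bar A) = HH_0(A) / \mf m^n HH_0(A)$, for all $\mf m$ and $n$. By Krull's theorem it
vanishes in $HH_0(A)$. $\qquad \Box$

\subsection{Affine Hecke algebras}

Fix a basic system. We regard it as one family $\pi$ over $V = \bigsqcup_j T^{L_j}$, on which
$G = \prod_j G_j$ acts. By Lemma \ref{lem:char}, $\Tr_\pi$ maps $HH_*(\mc H)$ into
$\Omega^*(V)^G$, so on homology it equals its average $\Phi$.

\begin{prop}\label{prop:surj}
$\Tr_\pi : HH_*(\mc H) \to \Omega^*(V)^G$ is surjective.
\end{prop}
\emph{Proof.}
By Lemmas \ref{lem:mackey}.a and \ref{lem:char} we may assume that all $L_j$ lie in $\mc L$.

First we check that the basis is compatible with the filtration $\Ch^d$. Let $\tau$ be an
irreducible $\mc H^M$-module, and let $c$ and $c_j$ be weights of $\tau$ and $\sigma_j$. By
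comparing central characters, each $\Ind_M (t\tau)$ is a rational combination of members
$\pi_j(c_j^{-1} w(ct))$ with $w \in W'$. There are only countably many such expressions, so one
of them holds for a Zariski dense set of $t \in T^M$, and then for all $t$. It involves only
families of dimension at least $\dim T^M$. Consequently the $d$-dimensional families give a
basis of $\Ch^d / \Ch^{d+1}$.

Fix $L \in \mc L$ and put $d = \dim T^L$. Let $\mc Y \subset \Ell(\mc H^L)$ be the union of the
$\mathbf G_L$-orbits of the $\bar \sigma_j$ with $L_j = L$. Suppose that
$g \bar \sigma_j = \bar \sigma_i$. For $t \in T^L$ write $t g \in W_L t'$ with $t' \in T^L$. Then
$\pi_i(t) \equiv \pi_j(t')$ modulo $\Ch^{d+1}$, so $i = j$ and $t' \in G_j t$. Thus the orbits
are distinct, and the stabilizer $G'_j$ of $\bar \sigma_j$ acts on
$W_L \backslash \mathbf G_L = T^L$ through $G_j$.

Each $\bar\sigma_j$ is nonzero and has a $Z_L$-character. This makes
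$\mc Y = \bigsqcup_j \mathbf G_L / G'_j$ a finite \'etale cover of $\mr{Spec}\, Z_L$. Each fibre
is linearly independent in $\Ell(\mc H^L)$. To see this, twist it so that its $Z_L$-character
has trivial stabilizer in $W_L$. By \eqref{eq:gr}, induction then embeds that piece of
$\Ell(\mc H^L)$ in $\Ch^d / \Ch^{d+1}$, and it sends the points of $\mc Y$ to basis vectors.

A cuspidal $h \in \mc H^L$ defines a regular function $\tr h$ on $\mc Y$, and these functions
form a $Z_L$-module. By Theorem \ref{thmi:1}, finitely many families span the properly induced
characters of $\mc H^L$. So by Lemma \ref{lem:idem}.b the functions $\tr h$ take arbitrary
values on any fibre. By Nakayama's lemma they exhaust $\mc O(\mc Y)$. As the cover is \'etale,
$\Omega^n(\mc Y)$ is spanned by the forms
\[
\omega = (\tr h)\, dz_1 \cdots dz_n , \qquad h \text{ cuspidal},\ z_i \in Z_L .
\]
The $z_i$ are central in $\mc H^L$, so we have a Hochschild cycle
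\[
\zeta = \sum\nolimits_{s \in S_n} \mr{sgn}(s)\, h \otimes z_{s(1)} \otimes \cdots \otimes z_{s(n)} .
\]
On a family of $\mc H^L$-modules on which $Z_L$ acts by scalars, $\Tr$ sends $\zeta$ to
$(\tr h)\, dz_1 \cdots dz_n$. By Lemma \ref{lem:char} we may compute $\Tr_{\pi_j}(\zeta)$ from
\eqref{eq:res}, after replacing the inducing modules by their composition factors. The properly
induced terms contribute zero. So for $\dim T^{L_j} \geq d$ we get $0$ if $L_j \neq L$, and
otherwise
\[
\Tr_{\pi_j}(\zeta) = \sum\nolimits_{w \in W_L} (t \mapsto w t \bar \sigma_j)^* \omega .
\]
As $\omega$ runs through $\Omega^n(\mc Y)$, these sums fill
$\bigoplus_{L_j = L} \Omega^n(T^L)^{G'_j}$, which contains
$\bigoplus_{L_j = L} \Omega^n(T^L)^{G_j}$. We can therefore attain any element of
$\Omega^n(V)^G$, by treating the families in order of decreasing dimension. $\qquad \Box$

\begin{thm}\label{thm:H}
For every basic system, $\Tr_\pi : HH_*(\mc H) \to \Omega^*(V)^G$ is an isomorphism of
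$\mc Z$-modules, where $\mc Z$ acts on the target through the central characters of the
$\pi_j(t)$.
\end{thm}
\emph{Proof.}
Apply Theorem \ref{thm:crit}, with a polynomial ring $Z$ that surjects onto $\mc Z$. Since
$\mc H$ is free over $\mc O(T)$, (1) follows from \eqref{eq:AB} and (R1). Condition (2) is
Proposition \ref{prop:surj}, and (3) holds because the $\pi_j(t)$ span $\Ch(\mc H)$.
$\qquad \Box$
\\[2mm]
With Theorem \ref{thmi:1} this proves Theorem \ref{thmi:2}.a.

\subsection{Schwartz algebras}

Let $\ep$ be real and let the basic system be tempered. We apply Theorem \ref{thm:crit} to an
algebraic model of $\mc S$, and then pass to smooth functions.

By Theorem \ref{thm:pl} for $\mc H^{L_j}$, the family $\pi_j(t)$ is a direct sum of summands of
families $\pi(P,\delta,ut)$, with $u$ unitary, cut out by projections that are independent of
$t$. In particular $\pi$ extends to $\mc S$, with values in the smooth matrices on
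$V_{un} = \bigsqcup_j (T^{L_j} \cap T_{un})$.

Let $pr : \Xi \to T/W'$ be the central character map, a finite morphism. With
$\| W' t \| := \| \log |t| \|$ we have
\[
\| pr(P,\delta,t) \|^2 = \rho + \| \log |t| \|^2 ,
\]
where $\rho$ is constant on each component. The same holds on $V$. The algebra $\mc S$ and the
map $\Tr_\pi$ split according to the value of $\rho$. \emph{From now on we fix $\rho$, and keep
only the corresponding parts of $\Xi$, $\mc S$ and $V$.} Then the preimages of
$\Sigma = pr(\Xi_{un})$ in $\Xi$ and $V$ are exactly $\Xi_{un}$ and $V_{un}$.

Take $f \in \mc Z$ without zeros on $\Sigma$, and let $U \subset \Xi$ be the set where
$f \circ pr \neq 0$. We can make $f$ vanish on any Zariski closed set disjoint from $\Sigma$:
if that set has equations $f_i$, take $\sum_i f_i^* f_i$. So we may assume that the $I(g,\xi)$
are regular and invertible on $U$. Put
\[
A = \mc O(U; \End \mc V)^{\mc G} \subset \mc S .
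\]
This is a finite $\mc Z[1/f]$-algebra which receives $\mc H[1/f]$. The above projections commute
with $A$ for unitary $t$, hence for all $t$. So $\pi$ extends to a family for $A$ over
$\{f \neq 0\} \subset V$. For $x \in \Sigma$, Taylor expansion gives a continuous homomorphism
$\mc S \to \widehat A_x$.

\begin{lem}\label{lem:A}
For a suitable $f$, the map $\Phi : HH_*(A) \to \Omega^*(V)^G [1/f]$ is bijective.
\end{lem}
\emph{Proof.}
We check the conditions of Theorem \ref{thm:crit}, with $Z$ surjecting onto $\mc Z[1/f]$.
Condition (2) follows from Proposition \ref{prop:surj}.

The image of $A$ in $\End \mc V_\xi$ is the commutant of the $I(g,\xi)$ with $g \xi = \xi$. The
simple $A$-modules are therefore the irreducible summands of the fibres $\mc V_\xi$. They all
give trace zero to $a \in A$ if and only if $\tr(a(\xi) I(g,\xi)) = 0$ whenever $g \xi = \xi$.
If $\Phi(a) = 0$, this holds for $\xi \in \Xi_{un}$, because the system is tempered. Unitary
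points are Zariski dense in the fixed locus of $g$, which proves (3).

The algebra $A$ is a product of algebras $A_i = (\mc O(U_i) \otimes \End E)^{\mc G_i}$. Here
$U_i$ is open in a component $(P,\delta,T^P)$, $E$ is the fibre of $\mc V$ and $\mc G_i$ is a
finite group. By \eqref{eq:AB}, $\pd_Z A_i \leq d - \dim T^P$. For (1) it suffices to make
$M = \mc O(U_i) \otimes E$ projective over $A_i$. Indeed, a resolution of a point of $U_i$ then
shows that every $\mc V_\xi$, hence every simple module, has projective dimension at most
$\dim T^P$.

Let $x \in \Sigma$ and let $N$ be a finite dimensional $A / \mf m_x^n A$-module. It is tempered,
and $\mc H \to A / \mf m_x^n A$ is surjective because $\mc H$ is dense in $\mc S$. For
$t \in T^P$, let $N_t$ be the generalized $t$-eigenspace of $\C[X^{W(R_P)}]$. The base change of
$\mc H^P$ along the \'etale map $T^P \to \mr{Spec}\, \C[X^{W(R_P)}]$ is
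$\mc O(T^P) \otimes \mc H_P$, so $N_t$ is a module over $\widehat{\mc O}_t \otimes \mc H_P$.
Frobenius reciprocity gives
\[
\Hom_A(M,N) = \Hom_{\mc H^P}(\mc O(T^P) \otimes \delta, N) =
\bigoplus\nolimits_{pr(P,\delta,t) = x} \Hom_{\mc H_P}(\delta, N_t) .
\]
These $t$ are unitary, so by the condition on weights $N_t$ is a tempered $\mc H_P$-module.
As $\delta$ is projective among those, the right side is exact in $N$. Hence $\widehat M_x$ is
projective. The closed set where $M$ is not projective thus misses $\Sigma$, and we remove it by
adjusting $f$. $\qquad \Box$
\\[2mm]
We define $HH_*(\mc S)$ with the completed projective tensor product, which for Fr\'echet
spaces agrees with the bornological one of \cite{SolHH}. The passage from $A$ to $\mc S$ is an
instance of the comparison in \cite{KaSo}. We derive what we need from two theorems of
Malgrange \cite[Chapters V and VI]{Mal}.
\begin{itemize}
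\item \emph{Division.} A finite system of linear equations with real analytic coefficients and a
smooth right hand side has a smooth solution if it has a formal solution at every point.
\item \emph{Preparation.} Let $p$ be a smooth map germ. Finitely many germs on the source
generate all germs, as a module over the germs on the target, if they span modulo the ideal
generated by $p^* \mf m$.
\end{itemize}

\begin{thm}\label{thm:S}
For every tempered basic system, $\Tr_\pi : HH_*(\mc S) \to \Omega^*_{sm}(V_{un})^G$ is an
isomorphism of Fr\'echet spaces.
\end{thm}
\emph{Proof.}
Let $F_* \to A$ be a resolution by finitely generated free modules over
$A^e = A \otimes A^{op}$, with $F_0 = A^e$. Its completions at the points of
$\Sigma \times \Sigma$ are exact. By division on $\Xi_{un} \times \Xi_{un}$ and averaging over
$\mc G \times \mc G$, the complex
$(\mc S \widehat\otimes \mc S^{op}) \otimes_{A^e} F_* \to \mc S$ is exact. An exact free
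resolution by nuclear Fr\'echet modules computes Tor \cite[\S 4]{Tay}. Hence the natural maps
\[
H_*(\mc S \otimes_{A^e} F_*) \to H_*(A,\mc S) \to HH_*(\mc S)
\]
are bijective.

Let $\zeta$ be a cycle in $\mc S \otimes_{A^e} F_n$ with $\Phi(\zeta) = 0$. Its Taylor expansion
at $x \in \Sigma$ defines a class in $H_n(A,\widehat A_x) = \widehat{HH_n(A)}_x$ which is killed
by $\Phi$, and so is zero by Lemma \ref{lem:A}. By division and averaging, $\zeta$ is a
boundary. Thus $\Phi$ is injective on $HH_*(\mc S)$.

Let $p : T/W' \to \R^m$ be given by the real and imaginary parts of generators of $\mc Z$. By
Theorem \ref{thm:pl} it maps $C^\infty(\R^m)$ into the centre of $\mc S$, and $\Tr_\pi$ is
linear over this ring. As $V \to T/W'$ is finite, preparation and a partition of unity give
$C^\infty(V_{un}) = C^\infty(\R^m)\, \mc O(V)$. Averaging yields
\[
\Omega^*_{sm}(V_{un})^G = C^\infty(\R^m)\, \Omega^*(V)^G .
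\]
By Proposition \ref{prop:surj}, $\Phi$ maps the $C^\infty(\R^m)$-span of the image of
$HH_*(\mc H)$ onto this space. So that span is all of $HH_*(\mc S)$, and $\Tr_\pi = \Phi$ is
bijective on it. Since $\Tr_\pi$ is continuous, the boundaries are closed, and the open mapping
theorem finishes the proof. $\qquad \Box$
\\[2mm]
With Theorem \ref{thmi:1} this proves Theorem \ref{thmi:2}.b. If the families are generically
irreducible, all of $Z(\mc S)$ acts on them by scalars, and the isomorphism is
$Z(\mc S)$-linear. Since $\Phi B = d \Phi$, the corresponding statements for cyclic and
periodic cyclic homology follow from Theorems \ref{thm:H} and \ref{thm:S}.

\begin{thebibliography}{OpSo}

\bibitem[BDK]{BDK} J. Bernstein, P. Deligne, D. Kazhdan, Trace Paley--Wiener theorem for
reductive $p$-adic groups, J. Analyse Math. 47 (1986), 180--192.

\bibitem[CH1]{CH1} D. Ciubotaru, X. He, The cocenter of the graded affine Hecke algebra and the
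density theorem, J. Pure Appl. Algebra 220 (2016), 382--410.

\bibitem[CH2]{CH2} D. Ciubotaru, X. He, Cocenters and representations of affine Hecke algebras,
J. Eur. Math. Soc. 19 (2017), 3143--3177.

\bibitem[Daw]{Daw} S. Dawydiak, On Braverman--Kazhdan's asymptotic Hecke algebra for inner
forms of $\mr{GL}_n$, arXiv:2606.21313.

\bibitem[DeOp]{DeOp} P. Delorme, E. Opdam, The Schwartz algebra of an affine Hecke algebra,
J. Reine Angew. Math. 625 (2008), 59--114.

\bibitem[Eve]{Eve} S. Evens, The Langlands classification for graded Hecke algebras,
Proc. Amer. Math. Soc. 124 (1996), 1285--1290.

\bibitem[Goo]{Goo} T. Goodwillie, Cyclic homology, derivations, and the free loopspace,
Topology 24 (1985), 187--215.

\bibitem[KNS]{KNS} D. Kazhdan, V. Nistor, P. Schneider, Hochschild and cyclic homology of
finite type algebras, Selecta Math. 4 (1998), 321--359.

\bibitem[KaSo]{KaSo} D. Kazhdan, M. Solleveld, A comparison of Hochschild homology in algebraic
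and smooth settings, arXiv:2202.06573.

\bibitem[Kel]{Kel} B. Keller, Invariance and localization for cyclic homology of DG algebras,
J. Pure Appl. Algebra 123 (1998), 223--273.

\bibitem[Lod]{Lod} J.-L. Loday, \emph{Cyclic homology}, 2nd edition, Springer, 1998.

\bibitem[Lus]{Lus} G. Lusztig, Affine Hecke algebras and their graded version,
J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem[Mal]{Mal} B. Malgrange, \emph{Ideals of differentiable functions},
Oxford University Press, 1966.

\bibitem[Nis]{Nis} V. Nistor, A non-commutative geometry approach to the representation theory
of reductive $p$-adic groups: homology of Hecke algebras, a survey and some new results,
arXiv:math/0410204.

\bibitem[Opd]{Opd} E. Opdam, On the spectral decomposition of affine Hecke algebras,
J. Inst. Math. Jussieu 3 (2004), 531--648.

\bibitem[OpSo]{OpSo} E. Opdam, M. Solleveld, Discrete series characters for affine Hecke
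algebras and their formal degrees, Acta Math. 205 (2010), 105--187.

\bibitem[PeSz]{PeSz} C. Peskine, L. Szpiro, Dimension projective finie et cohomologie locale,
Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem[Sol1]{SolGHA} M. Solleveld, Homology of graded Hecke algebras,
J. Algebra 323 (2010), 1622--1648.

\bibitem[Sol2]{SolIrr} M. Solleveld, On the classification of irreducible representations of
affine Hecke algebras with unequal parameters, Represent. Theory 16 (2012), 1--87.

\bibitem[Sol3]{SolHH} M. Solleveld, Hochschild homology of affine Hecke algebras,
J. Algebra 384 (2013), 1--35; corrected version arXiv:1108.5286.

\bibitem[Sol4]{SolTw} M. Solleveld, Hochschild homology of twisted crossed products and twisted
graded Hecke algebras, arXiv:2201.11186.

\bibitem[Sol5]{SolP} M. Solleveld, Hochschild homology of reductive $p$-adic groups,
arXiv:2203.06435.

\bibitem[Tay]{Tay} J.L. Taylor, Homology and cohomology for topological algebras,
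Adv. Math. 9 (1972), 137--182.

\end{thebibliography}

\end{document}
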